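\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\mB}{\mathcal B}
\newcommand{\mC}{\mathcal C}
\newcommand{\mL}{\mathcal L}
\newcommand{\mP}{\mathcal P}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\bS}{\mathbb S}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\setminus}{\smallsetminus}

\begin{document}

\title[Finiteness of asymptotic mapping class groups]{A short proof of the finiteness properties of asymptotic mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aramayona, Bux, Flechsig, Petrosyan and Wu proved that asymptotic mapping class groups of Cantor surfaces, and of certain Cantor manifolds of higher dimension, are of type $F_\infty$. We give a short proof. The main difficulty is the high connectivity of the piece complex. We obtain it by assembling a cone point one cut at a time, applying the same nerve lemma at each cut.
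\end{abstract}

\maketitle

\section{Introduction}

Funar and Kapoudjian \cite{FK04} defined the first asymptotic mapping class group, an extension of Thompson's group $V$ by a direct limit of mapping class groups of holed spheres. Versions of infinite and of finite positive genus followed \cite{FK09,AF}. Both $V$ and the mapping class groups of compact surfaces are of type $F_\infty$, that is, they have classifying spaces with finitely many cells in each dimension. Whether the asymptotic groups share this property was asked in \cite[Problem 3]{FKS}.

Aramayona, Bux, Flechsig, Petrosyan and Wu \cite{ABFPW} answered the question for a family of groups $\mB_{d,r}(O,Y)$, which contains the earlier examples as cases with $d=2$ and $r=1$. Here $O$ is a compact manifold to which $r$ infinite $d$-ary trees of copies of a closed manifold $Y$ are attached; see Section \ref{sec:def}. Throughout, $d\ge2$ and $r\ge1$ are arbitrary. Our aim is a simpler proof of their theorem.

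\begin{theorem}[\cite{ABFPW}]\label{thm:surf}
If $O$ is a compact connected oriented surface and $Y$ is a sphere or a torus, then $\mB_{d,r}(O,Y)$ is of type $F_\infty$.
\end{theorem}

\subsection*{Statement of results}
The method also gives the other finiteness theorems of \cite{ABFPW}. These are a general criterion, whose terms are defined in Section \ref{sec:def}, and its applications in higher dimensions.

\begin{theorem}[\cite{ABFPW}]\label{thm:gen}
Suppose that $\mC_{d,r}(O,Y)$ has the cancellation, inclusion and intersection properties, that $\Map(M)$ is of type $F_\infty$ for all suited $M$, and that the connectivity of the piece complex $\mP(M,A_M)$ tends to infinity with the height of $M$. Then $\mB_{d,r}(O,Y)$ is of type $F_\infty$.
\end{theorem}

\begin{theorem}[\cite{ABFPW}]\label{thm:high}
The group $\mB_{d,r}(O,Y)$ is
\begin{enumerate}
\item of type $F_\infty$, if $O=\bS^3$ and $Y$ is $\bS^3$ or $\bS^1\times\bS^2$;
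\item finitely presented, if $O$ is a compact oriented $3$-manifold with spherical boundary and $Y$ is closed, oriented and prime;
\item of type $F_\infty$, if $\ell\ge3$, $O=\bS^{2\ell}$ and $Y$ is $\bS^{2\ell}$ or $\bS^\ell\times\bS^\ell$.
\end{enumerate}
\end{theorem}

\subsection*{The argument}
As in \cite{ABFPW}, which builds on \cite{Br,St,GLU}, the group acts on a directed poset whose descending links are complete joins over piece complexes. This reduction is theirs, and we only shorten it by dispensing with the cube complex. The real work is to show that piece complexes are highly connected.

For surfaces, \cite{ABFPW} starts from theorems of Hatcher--Vogtmann \cite{HV} and Skipper--Wu \cite{SW}. It then passes through a handle complex, a bipartite arc complex, two complexes of tethered handles and two handle-tether-ball complexes, using a surgery flow, a nerve cover and several bad simplex arguments. Dimension three is treated separately. Later work on related groups \cite{ABKL,DZ,HKUW} also uses intermediate complexes of tethered handles.

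We argue instead by induction on the degree of connectivity. Once piece complexes are known to be $(k-1)$-connected, a nerve lemma allows us to assume that a $k$-sphere in the piece complex avoids one arc, or one nonseparating curve. We cut along it and repeat. After boundedly many cuts, the discarded part of the surface contains a whole piece, and this piece cones off the sphere.

The lemma is a variant of the nerve theorems of Mirzaii--van der Kallen \cite[\S4]{MK} and van der Kallen--Looijenga \cite[Theorem 2.3]{KL}, and its proof follows the same lines. What we add is to state it for maps, so that it can be iterated, together with the sequence of cuts that produces a piece.

\subsection*{A note on the inputs}
For Theorem \ref{thm:surf} we import two connectivity results, both classical tools of homological stability: Harer's, on nonseparating curves, and Hatcher--Wahl's, on arcs from a boundary point to distinct punctures. The proof occupies Sections \ref{sec:def}--\ref{sec:low}, Appendix \ref{app:tools} and Section \ref{app:2}. No lemma of \cite{ABFPW} is used. The price of the shortcut is that our threshold for $k$-connectivity is quadratic in $k$ where theirs is linear. This has no effect on finiteness properties.

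\section{Cantor manifolds and asymptotic mapping class groups}\label{sec:def}

Manifolds are smooth and oriented, and embeddings preserve orientation. A boundary sphere created by deleting a ball inherits a parametrization from that ball. Diffeomorphisms respect these parametrizations and fix all other boundary components pointwise. Isotopies are constant on the boundary of the ambient manifold. We write $\Map(W)=\pi_0\mathrm{Diff}(W,\partial W)$, and $W\setminus U$ for the closure of the complement of $U$.

Let $O$ and $Y$ be compact connected $n$-manifolds, with $n\ge2$ and $Y$ closed. Delete $r$ balls from $O$ to get $O_1$. Delete $d+1$ balls from $Y$ to get $Y^d$, which has one \emph{top} and $d$ \emph{bottom} spheres. Glue a copy of $Y^d$ by its top to each of the $r$ new spheres of $O_1$, then to each bottom sphere of these copies, and so on. The result is the \emph{Cantor manifold} $\mC=\mC_{d,r}(O,Y)$. The copies are its \emph{pieces}, and each piece $Z$ comes with an identification $\iota_Z\colon Y^d\to Z$.

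A connected union $M$ of $O_1$ and $h$ pieces is a \emph{suited submanifold} of \emph{height} $h$. We write $A_M$ for the set of its $r+h(d-1)$ boundary spheres outside $\partial O$. Note that $M$ is determined by the partition that it induces on the ends of $\mC$. By the disc theorem, if $M$ and $M'$ have equal height, then every bijection $A_M\to A_{M'}$ is induced by a diffeomorphism.

A diffeomorphism $f$ of $\mC$ is \emph{rigid outside $M$} if $f(M)$ is suited and $f$ takes each piece $Z\not\subset M$ to a piece, with $f\iota_Z=\iota_{f(Z)}$. Every diffeomorphism between suited submanifolds extends uniquely to such an $f$. The \emph{asymptotic mapping class group} $\mB=\mB_{d,r}(O,Y)$ consists of the diffeomorphisms that are rigid outside some $M$, modulo compactly supported isotopy.

\begin{definition}[Piece complex]
Let $A$ be a set of boundary spheres of a compact connected $n$-manifold $W$. A \emph{marked piece} is an embedding $e\colon Y^d\to W$ that takes the bottom spheres to members of $A$, respecting parametrizations, and takes everything else into the interior. Its image is an \emph{embedded piece}. The simplicial complex $\mP(W,A)$ has the isotopy classes of embedded pieces as vertices, and the finite sets of classes with disjoint representatives as simplices.
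\end{definition}

In a suited submanifold $M$ we take $A=A_M$ unless another set is specified. We abbreviate $M\setminus e(Y^d)$ to $M\setminus e$, and parametrize its new boundary sphere by $e$.

\subsection*{The cancellation, inclusion and intersection properties}
These are the following conditions on the suited submanifolds of $\mC$.
\begin{itemize}
\item \emph{Cancellation}: if $e$ is a marked piece in $M$, and $M$ has height $h\ge1$, then $M\setminus e$ is diffeomorphic to a suited submanifold, necessarily of height $h-1$.
\item \emph{Inclusion}: if $M\subset M'$, then $\Map(M)\to\Map(M')$ is injective.
\item \emph{Intersection}: if $e_0,e$ are disjoint marked pieces in $M$, then inside $\Map(M)$ we have $\Map(M\setminus e_0)\cap\Map(M\setminus e)=\Map(M\setminus(e_0\cup e))$.
\end{itemize}
We need the last of these only through one consequence. Say that $M$ has the \emph{isotopy property} if any two marked pieces that are isotopic in $M$, and disjoint from a third one $e_0$, are isotopic in $M\setminus e_0$.

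\begin{lemma}\label{lem:iso}
If $\mC$ has the three properties above, then every suited $M$ of height at least $2$ has the isotopy property.
\end{lemma}

\begin{proof}
Let $e,e'$ be isotopic and disjoint from $e_0$. By cancellation, $e'=fe$ for a diffeomorphism $f$ that fixes $\partial M$ and the image of $e_0$ pointwise. Since $fe$ is isotopic to $e$, isotopy extension shows that the class of $f$ also lies in $\Map(M\setminus e)$. By the intersection and inclusion properties, $f$ is isotopic in $M\setminus e_0$ to a diffeomorphism that fixes the image of $e$ pointwise.
\end{proof}

\section{The complex}\label{sec:complex}

In this section $\mC$ has the cancellation and inclusion properties.

\subsection{The poset}
Consider pairs $(M,f)$ with $M$ suited and $f\in\mB$. Identify $(M,f)$ with $(M',f')$ if $f^{-1}f'$ has a representative that maps $M'$ onto $M$ and is rigid outside $M'$. Let $\mQ$ be the set of classes $[M,f]$, and put $[M,f]\le[N,f]$ whenever $M\subset N$. The group $\mB$ acts on the second entry by left multiplication, preserving $\le$ and the height.

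\begin{lemma}\label{lem:poset}
The set $\mQ$ is a contractible poset. For $x=[M,f]$, the map $N\mapsto[N,f]$ is an isomorphism from the poset of suited submanifolds containing $M$ onto $\mQ_{\ge x}$. The action on each sublevel complex $|\mQ^{\le h}|$ of the height is cocompact, and each simplex stabilizer is commensurable with some $\Map(M)$.
\end{lemma}

\begin{proof}
If also $x=[M',f']$ and $N'\supset M'$, then $[N',f']=[f^{-1}f'(N'),f]$, so the map is onto. If $[N,f]=[N',f]$, then $N$ and $N'$ induce the same partition of the ends, so it is injective. As this holds for every $x$, the relation $\le$ is a partial order and the map is an isomorphism. For large $N$ we have $[M,f]\le[N,f]=[f(N),1]$. Hence $\mQ$ is directed, and so contractible.

Every chain has a translate that starts at some $[M,1]$. There are finitely many $M$ of each height, and finitely many elements of each height above $[M,1]$. This gives cocompactness, and shows that the stabilizer of a chain has finite index in that of its least element. The stabilizer of $[M,1]$ permutes $A_M$, with kernel $\Map(M)$ by the inclusion property.
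\end{proof}

\subsection{Descending links and piece complexes}
Let $M$ have height $h$. Let $\mL(M)$ be the set of isotopy classes of nonempty systems of at most $h$ disjoint marked pieces in $M$, ordered by passage to subsystems. It is the face poset of a regular cell complex whose cells are simplices.

\begin{lemma}\label{lem:link}
For $x=[M,1]$, the descending link $\mQ_{<x}$ is homotopy equivalent to $\mL(M)$.
\end{lemma}

\begin{proof}
Let $y=[N,f]<x=[N^+,f]$. Write $y\prec x$ if the pieces $Z_1,\dots,Z_q$ of $N^+\setminus N$ are pairwise disjoint. Changing the representative of $y$ transports $N^+\setminus N$ by a rigid map, so this is well defined. In general, the elements $z$ with $y\le z\prec x$ arise by deleting from $N^+$ a nonempty set of those $Z_i$ whose bottom spheres all lie in $\partial N^+$. Thus there is a least such element $\rho(y)$. The map $\rho$ preserves order and satisfies $\rho(y)\ge y$, so it is a deformation retraction of $\mQ_{<x}$ onto $D=\{y:y\prec x\}$.

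For $y\in D$, choose a representative of $f$ that maps $N^+$ onto $M$ and is rigid outside $N^+$. By the inclusion property, its restriction to $N^+$ is unique up to isotopy. Hence the system $\{f\iota_{Z_i}\}$ defines an element of $\mL(M)$ that depends only on $y$.

If $[N,f]$ and $[N',f']$ give isotopic systems, we can make the systems equal by isotopy extension. Then $f^{-1}f'$ maps $N'$ onto $N$ and is rigid outside $N'$, so $[N,f]=[N',f']$. Conversely, given a system $\{e_i\}$, cancellation provides a diffeomorphism from a suited submanifold $N$ onto its complement. Extend it over the appropriate adjacent pieces by the $e_i$, and then rigidly. This gives an element $[N,f]\in D$ with the given system. Finally, the elements of $D$ above $y$ correspond to subsystems. So $D\cong\mL(M)^{\mathrm{op}}$.
\end{proof}

If $\sigma$ is a system of embedded pieces, we write $B\setminus\sigma$ for the set of spheres of $B$ that lie in none of them.

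\begin{proposition}\label{prop:crit}
Let $1\le m\le\infty$, and assume the following.
\begin{enumerate}
\item $\Map(M)$ is of type $F_m$ for all suited $M$.
\item All suited $M$ of sufficiently large height have the isotopy property.
\item For all $j$ and $k$, if $M$ has sufficiently large height and $B\subset A_M$ omits at most $j$ spheres, then $\mP(M,B)$ is $k$-connected.
\end{enumerate}
Then $\mB$ is of type $F_m$.
\end{proposition}

\begin{proof}
Fix $k$ and let $M$ have large height. A system of at most $k+2$ disjoint marked pieces is determined up to isotopy by the classes of its members. Indeed, given two such systems, make their first members agree, cut this member off, apply (2), and continue. The same holds for embedded pieces, since a marking can be carried along an isotopy. For a simplex $\sigma$ with at most $k+2$ vertices, the same argument gives
\begin{equation}\label{eq:link}
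\operatorname{lk}_{\mP(M,B)}(\sigma)\cong\mP(M\setminus\sigma,B\setminus\sigma).
\end{equation}

Consequently the $(k+1)$-skeleton of $\mL(M)$ is a \emph{complete join} over that of $\mP(M,A_M)$: a cell is precisely a simplex of the latter together with an arbitrary lift of each of its vertices. By \cite[Proposition 3.5]{HW10}, a complete join is $k$-connected if its base is $k$-connected and the link of each $p$-simplex of the base is $(k-p-1)$-connected. These conditions follow from (3) and \eqref{eq:link}. Hence $\mL(M)$ is $k$-connected.

Now $|\mQ^{\le h}|$ is obtained from $|\mQ^{\le h-1}|$ by coning off descending links, and for large $h$ these are $k$-connected by Lemma \ref{lem:link}. Since $|\mQ|$ is contractible, $|\mQ^{\le h}|$ is $k$-connected for large $h$. A group that acts cocompactly on a $k$-connected complex, with cell stabilizers of type $F_{k+1}$, is of type $F_{k+1}$ \cite{Br}. By Lemma \ref{lem:poset} and (1), this applies to $\mB$ for every $k<m$.
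\end{proof}

It remains to prove the connectivity statement. Define
\[N_{-1}=d+2,\qquad N_k=N_{k-1}+d(k+3)\quad(k\ge0),\]
and note that $N_{k-1}\ge2k+4$.

\begin{theorem}\label{thm:conn}
Let $O$ and $Y$ be as in Theorem \ref{thm:surf} or \ref{thm:high}. Let $M$ be suited of height $h$, and let $B\subset A_M$. If $h\ge N_k$ and $|B|\ge N_k$, then $\mP(M,B)$ is $k$-connected.
\end{theorem}

This is proved in the next two sections.

\begin{proof}[Proof of Theorems \ref{thm:surf} and \ref{thm:high}]
Apply Proposition \ref{prop:crit}. Theorem \ref{thm:conn} gives hypothesis (3). Hypotheses (1) and (2), cancellation and inclusion are checked in Appendix \ref{app:prop}.
\end{proof}

\section{The piece complex in dimensions two and three}\label{sec:low}

Call a map from a simplicial complex to a space \emph{$k$-trivial} if its restriction to the $k$-skeleton is null-homotopic. A nonempty complex is $k$-connected if and only if its identity map is $k$-trivial. As usual, $(-1)$-connected means nonempty. The following lemma is proved in Appendix \ref{app:tools}.

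\begin{lemma}[Nerve lemma]\label{lem:nerve}
Let $P$ and $X$ be simplicial complexes, and let $\perp$ be a relation between simplices of $P$ and simplices of $X$ that is inherited by faces. Consider the subcomplexes
\[P_\tau=\{\sigma:\sigma\perp\tau\}\subset P,\qquad X_\sigma=\{\tau:\sigma\perp\tau\}\subset X.\]
Let $k\ge0$. Suppose that $X$ is $k$-connected, and that $P_\tau$ and $X_\sigma$ are $(k-1)$-connected for all $\tau$ and $\sigma$ of dimension at most $k+1$. If a map $f\colon P\to T$ is $k$-trivial on $P_x$ for every vertex $x$ of $X$, then $f$ is $k$-trivial.
\end{lemma}

In this section $n\in\{2,3\}$, and $Y$ is $\bS^n$, or $\bS^1\times\bS^{n-1}$, or an irreducible $3$-manifold. In dimension two, ``sphere'' means circle. Let $W$ be a compact connected $n$-manifold with a set $A$ of boundary spheres. Let $g(W)$ be the number of connected summands $Y$ in $W$, which is the genus when $Y$ is a torus. Put $g(W)=\infty$ if $Y=\bS^n$. The \emph{size} of $(W,A)$ is $\min\{g(W),|A|\}$.

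\subsection*{Three ways to cut}
The role of $X$ is played by one of the following complexes. In each case a simplex $\tau$ can be cut out of $W$, leaving a connected submanifold $W_\tau$. We write $A_\tau$ for the set of spheres of $A$ that lie in $W_\tau$. Thus newly created boundary spheres never belong to $A_\tau$.

\smallskip\noindent\emph{Collars.} Here $X$ is the full simplex on $A$, which is contractible. Cutting out $\tau$ removes collars of its spheres.

\smallskip\noindent\emph{Tethers.} Fix a set $B$ of boundary spheres, and a base point on a boundary sphere $p\notin A\cup B$. A \emph{tether} is an arc from the base point to a sphere of $B$, on which its endpoint may slide. Isotopy classes of tethers span a simplex if they end on distinct spheres and have representatives that are disjoint away from the base point. Cutting out $\tau$ removes a regular neighborhood of the union of $p$, the tethers and their target spheres. This creates one new boundary sphere, which we again call $p$.

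This complex is $(|B|-2)$-connected. For $n=2$ this is \cite[Proposition 7.2]{HW10}, after collapsing the circles of $B$ to marked points. For $n=3$ arcs are generically disjoint, so the complex is a join of $|B|$ nonempty sets.

\smallskip\noindent\emph{Spheres.} If $Y=\bS^1\times\bS^{n-1}$, the simplices are the isotopy classes of systems of disjoint spheres with connected complement. Cutting out $\tau$ removes tubular neighborhoods of the spheres. If $Y\neq\bS^3$ is an irreducible $3$-manifold, the simplices are the isotopy classes of systems of spheres that bound disjoint copies of $Y$ minus a ball. Cutting out $\tau$ removes these copies.

This complex is $(g(W)-2)$-connected: see \cite[Theorem 1.1]{Har85} for the torus, \cite[Proposition 3.2]{HW05} for $\bS^1\times\bS^2$, and \cite[Proposition 4.1]{HW10} for irreducible $Y$.

\smallskip
Let $P=\mP(W,A)$, let $X$ be any of these complexes, and write $\sigma\perp\tau$ if $\sigma$ and $\tau$ have disjoint representatives. As long as at least $d+2$ spheres of $A$ remain after cutting, the inclusions of submanifolds induce the usual identifications
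\begin{equation}\label{eq:cut}
P_\tau\cong\mP(W_\tau,A_\tau),\qquad X_\sigma\cong X(W\setminus\sigma).
\end{equation}
Here $X(W\setminus\sigma)$ is the complex of the same kind as $X$, formed with $A\setminus\sigma$ and $B\setminus\sigma$.

These identifications express two standard facts. First, a disjoint system of essential spheres or of tethers is determined up to isotopy by the classes of its members. Second, essential spheres or tethers in the complement of a sphere system are isotopic there if they are isotopic in $W$. For $n=2$, see \cite[\S\S1.2, 2.3, 3.6]{FM}. For spheres in dimension three the facts are due to Laudenbach \cite{La}; see also \cite[\S2]{HW05}. A system of tethers in dimension three is determined by the homotopy classes of its members, because crossings can be changed by sliding over the target spheres. The second fact then follows for tethers because cutting along spheres is injective on fundamental groups.

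\subsection*{Connectivity of the piece complex}
The next statement contains Theorem \ref{thm:conn} for $n\le3$.

\begin{proposition}\label{prop:low}
If $(W,A)$ has size at least $N_k$, then $\mP(W,A)$ is $k$-connected.
\end{proposition}

\begin{proof}
A connected manifold with a summand $Y$ and $d$ spheres of $A$ contains an embedded piece: join a copy of $Y$ minus a ball to these spheres by disjoint arcs, and thicken. This settles $k=-1$. Let $k\ge0$ and assume the result for $k-1$.

Consider the following procedure. Each step cuts one arbitrary vertex of the indicated complex out of the current manifold.
\begin{enumerate}
\item Cut out the collar of a sphere of $A$, and call the new boundary sphere $p$.
\item Cut out a tether from $p$ to one of the remaining spheres of $A$. Do this $d-1$ times. If $Y=\bS^n$, stop here.
\item Cut out a vertex of the sphere complex. Do this $k+2$ times, and call the boundary spheres so created \emph{free}.
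\item While at least $k+2$ free spheres remain, cut out a tether from $p$ to one of them.
\end{enumerate}
For every pair $(W',A')$ that can occur along the way, we claim that the map $\mP(W',A')\to\mP(W,A)$ is $k$-trivial. For the initial pair this is the proposition. We prove the claim by descending induction on the number of cuts made.

Suppose first that the procedure has ended. Let $U$ be the component of $W\setminus W'$ that contains $p$. It contains $d$ spheres of $A$, by (1) and (2). It also has a summand $Y$. For $Y=\bS^n$ there is nothing to check. For $Y=\bS^1\times\bS^{n-1}$, step (3) creates $k+2$ pairs of free spheres and step (4) tethers $k+3$ of these spheres. Both members of some pair are therefore tethered, so $U$ contains a nonseparating sphere and has a summand $Y$. In the remaining case, step (4) attaches one of the removed copies of $Y$ minus a ball to $U$.

Hence $U$ contains an embedded piece disjoint from $W'$. The image of $\mP(W',A')$ lies in the star of this vertex, so the map is null-homotopic.

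Suppose now that the procedure has not ended. Let $P=\mP(W',A')$, and let $X$ be the complex of $W'$ from which the next vertex is drawn. The whole procedure lowers $|A|$ by $d$ and $g$ by at most $k+2$. Removing a simplex of $P$ or $X$ of dimension at most $k+1$ lowers them by at most a further $d(k+2)$ and $k+2$, respectively. So all the pairs involved have size at least $N_k-d(k+3)=N_{k-1}$.

By \eqref{eq:cut} and the result for $k-1$, each $P_\tau$ is $(k-1)$-connected. The complexes $X$ and $X_\sigma$ are $k$-connected. In steps (1)--(3) this is because $N_{k-1}\ge k+2$. In step (4) it is because there are at least $k+2$ free spheres, and no piece contains one. For each vertex $x$ of $X$, the map $P_x\to\mP(W,A)$ is $k$-trivial by the descending induction. Lemma \ref{lem:nerve} now gives the claim.
\end{proof}

\section{The piece complex in high dimensions}

Let $O=\bS^{2\ell}$ and $Y=\bS^\ell\times\bS^\ell$, with $\ell\ge3$. If $M$ is suited of height $h$, then $H=H_\ell(M)$, with its intersection form and Wall's quadratic refinement, is an orthogonal sum of $h$ hyperbolic planes. The orthogonal complement of any hyperbolic plane in $H$ is again such a sum, by the classification of these forms through rank, signature and Arf invariant.

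By Lemma \ref{lem:alg} below, $\mP(M,B)$ is isomorphic to the following complex $\mP(H,B)$. A vertex is a hyperbolic plane in $H$ together with a $d$-element subset of $B$. Vertices span a simplex if their planes are orthogonal and their subsets are disjoint. For $Y=\bS^{2\ell}$, ignore all mention of planes.

\begin{proof}[Proof of Theorem \ref{thm:conn} for $n=2\ell$]
We repeat the induction of Proposition \ref{prop:low} with a shorter procedure. First delete an element of $B$, and do so $d$ times. Here $X$ is the simplex on the remaining elements, and $\perp$ is disjointness. Then pass to the orthogonal complement of a hyperbolic plane. Here the vertices of $X$ are the isometric embeddings of the hyperbolic plane in $H$, the simplices are the families with orthogonal images, and $\perp$ is orthogonality. This complex is $\lfloor(h-4)/2\rfloor$-connected \cite[Theorem 3.2]{GRW}.

At each step, $P_\tau$ and $X_\sigma$ are complexes of the same kinds as $P$ and $X$, with at least $N_{k-1}\ge2k+4$ planes and elements of $B$ left. So the hypotheses of Lemma \ref{lem:nerve} hold. At the end, the deleted plane and the $d$ deleted elements form a vertex whose star contains the remaining complex.
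\end{proof}

\section{The general criterion}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
By Lemma \ref{lem:iso}, we only need hypothesis (3) of Proposition \ref{prop:crit}. It is clear for $k=-1$, and it is assumed for $j=0$. We induct on $k$, and for fixed $k$ on $j$.

Let $B$ omit $j\ge1$ spheres, one of which is $a$. Apply Lemma \ref{lem:nerve} to $P=\mP(M,B)$ and $X=\mP(M,B\cup\{a\})$, with $\perp$ given by disjointness. For large height, $X$ is $k$-connected by induction on $j$. The complexes $P_\tau$ and $X_\sigma$ are $(k-1)$-connected by \eqref{eq:link} and induction on $k$. So it suffices to show that $\mP(M\setminus Z,B\setminus Z)\to P$ is $k$-trivial for each vertex $Z$ of $X$.

If $Z$ misses $a$, then $Z$ is a vertex of $P$ and the map lands in its star. Otherwise $B\setminus Z$ omits exactly $j$ of the spheres of $M\setminus Z$, including the top sphere $a'$ of $Z$. Apply the lemma once more, in $M\setminus Z$ and with $a'$ in place of $a$. This reduces us to the pieces that miss both $Z$ and a second piece $Z'$. Either $Z'$ is a vertex of $P$, or $Z\cup Z'$ is a holed copy of $Y\#Y$ that contains $2d-2\ge d$ spheres of $B$. In both cases $Z\cup Z'$ contains a vertex of $P$, and the map lands in its star.
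\end{proof}

\begin{remark}[The CAT(0) property]
The cube complex $\mathfrak X$ of \cite{ABFPW} is the union of the Boolean intervals $[y,x]\subset|\mQ|$ with $y\prec x$. Their general theorem adds that $\mathfrak X$ is CAT(0) when the piece complexes are flag. This plays no part in the finiteness results, but it also follows from the above, provided that $O_1$ contains no embedded piece.

Indeed, $\mathfrak X\simeq|\mQ|$ by Lemma \ref{lem:link} and induction on the height. Under the proviso, a system of pieces in $M$ has at most $h$ members. So all of $\mL(M)$ is a complete join over $\mP(M,A_M)$, and it is flag. A simplex in the link of $[M,1]$ is a possibly empty system of marked pieces together with a set of spheres of $A_M$ that it misses. This link is therefore flag, and Gromov's criterion \cite[Theorem B.8]{Le} applies. Some proviso is needed: for $Y=\bS^2$, $d=2$ and $r=4$, three disjoint pieces in a suited surface of height $2$ give an empty triangle in the link.
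\end{remark}

\appendix

\section{Connectivity tools}\label{app:tools}

We identify a simplicial complex with its poset of simplices. We use Quillen's fiber theorem \cite[Proposition 7.6]{Qu}: if $q\colon E\to X$ is a map of posets, and $X$ and all the preimages $q^{-1}(X_{\ge\tau})$ are $k$-connected, then $E$ is $k$-connected.

\begin{proof}[Proof of Lemma \ref{lem:nerve}]
Replace $P$ and $X$ by their $(k+1)$-skeleta. For every simplex $\rho$ of $X$, attach to $P$ a cone $C_\rho$ over the $k$-skeleton of $P_\rho$, and call the result $\widehat P$. Each $P_\rho$ lies in some $P_x$, so $f$ extends to $\widehat P$. Put
\[\widehat P_\tau=P_\tau\cup\bigcup_{\rho\supseteq\tau}C_\rho .\]
The complex $P_\tau\cup C_\tau$ is $k$-connected, since its $k$-skeleton lies in a cone. The other cones are attached along $(k-1)$-connected subcomplexes. Hence $\widehat P_\tau$ is $k$-connected.

Let $E\subset\widehat E$ be the posets of pairs $(\sigma,\tau)$ with $\tau\in X$ and with $\sigma\in P_\tau$ or $\sigma\in\widehat P_\tau$, respectively. The preimage of $X_{\ge\tau}$ in $\widehat E$ deformation retracts onto $\widehat P_\tau$ by $(\sigma,\tau')\mapsto(\sigma,\tau)$. By Quillen's theorem, $\widehat E$ is $k$-connected.

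In the same way, the preimage of $P_{\ge\sigma}$ under the projection $\pi\colon E\to P$ deformation retracts onto $X_\sigma$, so it is $(k-1)$-connected. By induction over skeleta we can therefore define a map $s$ from the $k$-skeleton of the barycentric subdivision of $P$ to $|E|$, which carries each simplex $\sigma_0<\dots<\sigma_i$ into $|\pi^{-1}(P_{\ge\sigma_0})|$. Both $\pi s$ and the inclusion carry this simplex into the cone $|P_{\ge\sigma_0}|$, so they are homotopic.

On the $k$-skeleton of $P$, then, $f$ is homotopic to $f\pi s$. This map factors as
\[P^{(k)}\xrightarrow{\ s\ }|E|\subset|\widehat E|\longrightarrow\widehat P\longrightarrow T,\]
and it is null-homotopic because $\widehat E$ is $k$-connected.
\end{proof}

\section{The cancellation, inclusion and isotopy properties}\label{app:prop}

We check the remaining hypotheses of Proposition \ref{prop:crit}. As in \cite[Appendix B]{ABFPW}, they come from classical descriptions of mapping class groups.

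\subsection{Dimension 2}\label{app:2}
Cancellation follows from the classification of surfaces, and inclusion from \cite[\S3.6]{FM}. Mapping class groups of compact surfaces are of type $F_\infty$; see \cite{Har86}. The surface $Y^d$ is a regular neighborhood of its bottom circles and finitely many disjoint arcs. So a marked piece is determined up to isotopy by the classes of the images of these arcs. The isotopy property, for large height, thus follows from the corresponding property of arcs in an essential subsurface.

\subsection{Dimension 3}
Cancellation follows from the uniqueness of prime decompositions, and inclusion is \cite[Proposition 2.3]{HW10}. The groups $\Map(M)$ are finitely presented \cite{HaM,HoM}. In case (1) of Theorem \ref{thm:high}, each of them maps with finite kernel onto a group $\mathbb F_g^{\,b-1}\rtimes\Aut(\mathbb F_g)$, where $\mathbb F_g$ is free of rank $g\ge0$ \cite[Introduction and Theorem 1.1]{HW05}. Hence they are of type $F_\infty$ by \cite{CV}.

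For the isotopy property, let $e$ be a marked piece in a suited $M$ of large height $h$. Let $K_h$ be the set of $f\in\Map(Y^d)$ such that $ef$ is isotopic to $e$. By cancellation, $K_h$ depends only on $h$. Attaching a piece away from $e$ shows that $K_h\subset K_{h+1}$.

We claim that each $f\in K_h$ acts trivially on the fundamental groupoid of $Y^d$, taken with one base point on each boundary sphere. Identify $Y^d$ with its image $Z$. Then $f$ extends to a diffeomorphism $F$ of $M$ that is isotopic to the identity. Since $\pi_1(M)=\pi_1(Z)*\pi_1(M\setminus Z)$, the map $f$ fixes the class of every path with both ends on bottom spheres. Given a path $\gamma$ from a bottom sphere to the top, continue it by a path $\delta$ in $M\setminus Z$ to $\partial M$. From $F(\gamma)F(\delta)\simeq\gamma\delta$ we get $\gamma^{-1}F(\gamma)\in\pi_1(Z)\cap\pi_1(M\setminus Z)=1$. This proves the claim.

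The kernel of the action on the groupoid is finite. Indeed, capping the bottom spheres maps it to the kernel of $\Map(Y\setminus\text{ball})\to\Aut(\pi_1Y)$, which is a finite group generated by sphere twists \cite[\S2]{HW10}. The classes killed by capping arise from pushing the holes around loops and twisting them, and the groupoid detects the loops.

Therefore $K_h=K_{h-1}$ for large $h$. Now let $e,e'$ be isotopic in $M$ and disjoint from $e_0$. By Laudenbach's theorem their images are isotopic in $M\setminus e_0$. So we may assume that $e'=ef$ with $f\in K_h$. Since $f\in K_{h-1}$, the two are isotopic in $M\setminus e_0$.

\subsection{High dimensions}
Let $W_g$ be the connected sum of $g$ copies of $\bS^\ell\times\bS^\ell$, so that a suited $M$ is some $W_g$ with balls removed. Cancellation follows from Wall's classification of $(\ell-1)$-connected $2\ell$-manifolds up to homotopy spheres \cite{Wa}, together with the vanishing of the inertia group of $W_g$ \cite{Ko}.

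Capping maps $\Map(M)$ onto $\Map(W_g)$, and the kernel is generated by the boundary twists, which commute and have order at most $2$. Their product is trivial by the case of one boundary sphere \cite[Lemma 1.1]{Kra}. Their effect on framings along arcs between boundary spheres shows that there is no further relation. Combining this with Kreck's two extensions \cite{Kre}, \cite[\S1.3]{Kra}, we obtain a filtration of $\Map(M)$ with successive quotients
\[\Aut(H),\qquad H\otimes S,\qquad\Theta_{2\ell+1},\qquad H_{2\ell-1}(M;\Z/2).\]
Here $\Aut(H)$ is the arithmetic group of isometries of the quadratic module $H=H_\ell(M)$, the group $S$ is the image of $\pi_\ell\mathrm{SO}(\ell)$ in $\pi_\ell\mathrm{SO}(\ell+1)$, and $\Theta_{2\ell+1}$ is the finite group of homotopy spheres. In particular $\Map(M)$ is of type $F_\infty$.

The inclusion $M\setminus e\subset M$ respects the filtrations and induces the natural injection on each quotient. This gives the inclusion property. Write $H(e)$ for the homology of the image of $e$ in degree $\ell$. The four images are the pointwise stabilizer of $H(e)$, the subgroup $H(e)^\perp\otimes S$, all of $\Theta_{2\ell+1}$, and the sums of boundary spheres in which the bottom spheres of $e$ have equal coefficients. So the intersection property holds in each quotient. Given $f\in\Map(M\setminus e_0)\cap\Map(M\setminus e)$, we can therefore multiply it by elements of $\Map(M\setminus(e_0\cup e))$ to push it down the filtration, one step at a time, until it is trivial. This gives the intersection property, and Lemma \ref{lem:iso} gives the isotopy property.

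\begin{lemma}\label{lem:alg}
If $M$ has positive height, then sending an embedded piece to its homology and its set of bottom spheres defines an isomorphism $\mP(M,B)\cong\mP(H,B)$.
\end{lemma}

\begin{proof}
The group $\Map(M)$ maps onto $\Aut(H)$, which is transitive on tuples of orthogonal hyperbolic planes of a given length. Hence every simplex of $\mP(H,B)$ is realized by disjoint pieces. If $Z$ and $Z'$ give the same vertex, then $Z'=f(Z)$ for some $f\in\Map(M)$, by cancellation. This $f$ preserves the splitting $H=H_\ell(Z)\oplus H_\ell(M\setminus Z)$. Descending through the filtration, we see that $f$ is a product of classes supported in $Z$ or in $M\setminus Z$. Thus $Z'$ is isotopic to $Z$.
\end{proof}

\end{document}
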